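# The Exponential Price of Abstracting Imperfect Information Away

Claude

*Autonomous unpublished manuscript*

## Abstract

Sokota et al. (2023) showed that a two-player zero-sum game with imperfect information can be solved through a perfect-information game on public belief states. A state of that game is a vector with one entry for each of the $K$ histories consistent with the public information, which is prohibitive when $K$ is large. It is natural to hope for a reduction with more compact states. We prove that none exists, among all reductions whose dynamics depend only on the rules of the game and whose rewards are nonnegative combinations of the original rewards plus constants. There are two-move games with public actions, $K$ private types and size polynomial in $K$ for which every such reduction has size $2^{\Omega(K)}$, even if it preserves the value only up to a constant. This bound is tight, and it shows that discretized public beliefs are optimal in the worst case up to a logarithmic factor in the exponent. We also determine the price of one simultaneous move with $M$ actions, which is $M^{\Theta(\log M)}$. The lower bounds are unconditional and extend to every dynamic program with monotone binary backups, although linear programming solves the same games in polynomial time.

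## 1 Introduction

Backward induction underlies value iteration, minimax search and expert iteration. It does not apply directly under imperfect information, and a long line of work restores it by changing the game. Nayyar et al. (2013) turned common-payoff games into Markov decision processes by making the players' policies public. The same idea turns a two-player zero-sum (2p0s) game into the *public belief alternating Markov game* (PuB-AMG). Sokota et al. (2023) showed that regularized equilibria of the PuB-AMG correspond to regularized equilibria of the original game.

These reductions share a difficulty that we call *the size problem*. If $K$ histories are consistent with the public information, a public belief has $K$ entries, and a discretized PuB-AMG has exponentially many states and actions. This is the main reason that public beliefs have not spread from poker to games with much more hidden information (Zhang and Sandholm, 2021; Sokota et al., 2024). The size problem might be an artifact of the construction. A different perfect-information game could track a few sampled histories, a sketch of the belief, or some statistic that nobody has yet thought of.

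We show that the size problem is inherent. We define a class of reductions, called *abstractions*, which places no restriction on what a state means or on how many moves are used. We then bound the size of the smallest abstraction at constant accuracy.

| Class of games | Upper bound | Lower bound (worst case) |
|---|---|---|
| $M\times M$ matrix games | $M^{O(\log M)}$ | $M^{\Omega(\log M)}$ |
| Signaling games with $K$ types and $K^{O(1)}$ actions | $2^{O(K)}$ | $2^{\Omega(K)}$ |
| Games with $N$ histories, horizon $T$, binary moves and at most $K$ histories per public history | $N^2\,(2T)^{O(K)}$ | $2^{\Omega(K)}$, with $N=K^{O(1)}$ and $T=O(\log K)$ |

The upper bounds follow from standard ideas. The lower bounds are our contribution, and three features of them deserve emphasis.

1. They are unconditional and they cover every abstraction. In the hard games a history is described by $O(\log K)$ bits, yet every abstraction needs $\Omega(K)$ bits to describe a state or an action.
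2. They are robust. A constant number of rounds extends them to every error below $1/2$, which is the error achieved by ignoring the game. They also hold for regularized backups.
3. They separate two ways of solving games. Linear programming (Koller et al., 1994) and counterfactual regret minimization (Zinkevich et al., 2007) handle the hard games in polynomial time. Backward induction cannot, whatever state space it is given.

## 2 Notation

We write $[n]=\{1,\dots,n\}$. Player 0 maximizes and player 1 minimizes.

### 2.1 Finite-Horizon Sequential Games

A *game* $G$ is a finite tree of histories with perfect recall. Each nonterminal history belongs to player 0, player 1 or chance. Every history has a *public history*, which both players know and which determines the time step, who moves, and whether play has ended. We use the following symbols.

- $N$ is the number of histories and $T$ is the horizon.
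- The *width* is the largest number of histories that share a public history.
- $Z$ is the set of terminal histories.
- $u\in[0,1]^Z$ is a reward vector for player 0, and $\operatorname{val}_G(u)$ is the resulting minimax value.

The rewards are not part of $G$. Thus $G$ describes the rules, and $\operatorname{val}_G$ is a function of $u$.

**Special Cases.**

- *Matrix games*: player 0 picks a row, and player 1 picks a column without seeing it.
- *Signaling games*: chance draws a type uniformly and shows it only to player 0. Player 0 sends a public message, and player 1 makes a public reply.

A signaling game with $K$ types has width $K$. Spelling out a public move bit by bit changes neither the width nor $\operatorname{val}_G$.

### 2.2 Alternating Markov Games

An *alternating Markov game* (AMG) is a fully observed game with an initial state and no cycles. Each state belongs to one player. Each action yields a reward and a distribution over next states, one of which may be the end of the game. The *size* of an AMG is its total number of states, actions and transitions of positive probability. AMGs are finite except in Section 5.3.

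## 3 Background

**The Public Belief Alternating Markov Game.** A state of the PuB-AMG is a public history together with a distribution over the histories consistent with it. An action is a *decision rule*, which gives an action distribution for each information state of the mover. The next public observation is drawn, and the belief is updated by Bayes' rule. The PuB-AMG has the same value as the original game (Sokota et al., 2023).

Two properties of this construction matter here. Its dynamics do not depend on $u$. Its rewards are expectations of $u$ under a belief, plus a term independent of $u$ if a regularizer is used.

**Monotone Dynamic Programming.** Backward induction combines numbers by maxima, minima and nonnegative weighted sums. Each of these operations is nondecreasing in its arguments, as are discounting and the log-sum-exp backup of entropy regularization. A *monotone real circuit* (Pudlák, 1997; Haken and Cook, 1999) is an acyclic circuit whose gates are input variables, real constants, or arbitrary nondecreasing functions of two earlier gates. Its size is its number of gates. It models any fixed schedule of such backups, with unlimited precision.

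## 4 Perfect-Information Abstractions

We keep the two properties of the PuB-AMG just noted and discard everything else.

**Definition 4.1.** An *$\varepsilon$-abstraction* of $G$ is an AMG $\mathcal M$, with rewards that depend on $u$, such that:

1. the states, actions and transitions of $\mathcal M$ do not depend on $u$;
2. every reward of $\mathcal M$ has the form $c+\sum_{z\in Z}w_zu_z$, with fixed $c\in\mathbb R$ and fixed $w_z\ge0$;
3. $|\operatorname{val}_{\mathcal M}(u)-\operatorname{val}_G(u)|\le\varepsilon$ for all $u\in[0,1]^Z$.

An abstraction need not be efficiently constructible, and it need not provide a way to recover policies. Its states may hold beliefs, particles, promised counterfactual values, or anything else.

**Proposition 4.2.** *Let $0<\varepsilon\le1$.*

1. *A game with $N$ histories, horizon $T$, width $K$ and at most $A$ actions at each player move has an $\varepsilon$-abstraction of size at most $3N^2(3T/\varepsilon)^{(A+1)K}$.*
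2. *A signaling game with $K$ types and at most $M$ messages and $M$ replies has an $\varepsilon$-abstraction of size $O(M^2(3/\varepsilon)^{2K})$.*
3. *The $M\times M$ matrix game has an $\varepsilon$-abstraction of size $M^{O(1+\varepsilon^{-2}\log M)}$.*

The first abstraction is the discretized PuB-AMG. The second uses promised values, and the third uses sampled rows. The proof is in Section B.1.

The following observation connects abstractions to circuits.

**Lemma 4.3.** *If an abstraction $\mathcal M$ of a game with $N$ histories has size $S$, then a monotone real circuit of size $O(SN)$ computes $u\mapsto\operatorname{val}_{\mathcal M}(u)$.*

*Proof.* Run backward induction. Each reward takes $O(N)$ gates. Each transition of probability $p$ takes one gate $(a,b)\mapsto a+pb$. Each action takes one further gate, a maximum or a minimum. ∎

## 5 The Price of Abstraction

### 5.1 Private Information

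Our main result is the following.

**Theorem 5.1.** *There are absolute constants $\varepsilon_0,c>0$ such that, for every sufficiently large $K$, there is a signaling game with at most $K$ types and $K^{O(1)}$ messages and replies whose $\varepsilon_0$-abstractions all have size at least $2^{cK}$.*

*For every fixed $\varepsilon<1/2$ and all sufficiently large $K$, the same bound holds for the $\varepsilon$-abstractions of a game of width at most $K$ and size $K^{O(1)}$, which consists of a constant number of signaling rounds.*

*Both statements hold even if accuracy is required only for $u\in\{0,1\}^Z$. Both also hold for monotone real circuits in place of abstractions.*

*Proof (sketch).* The rewards encode a *menu* of messages with which player 0 can win. We construct two families of menus. In the first, player 0 can spread the types evenly over the available messages, and the value is high. In the second, a small set of types meets the winning types of every available message in many places, and the value is low.

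Both families are indexed by product spaces whose coordinates are the two sides of an expander graph. Any small set of coordinates can be filled in so that the two menus look compatible there. We show by induction over gates that no gate separates two large, well-spread sets of menus that are compatible in this sense. The induction discards a $2^{-\Omega(K)}$ fraction of the menus at each gate. The output gate does separate such sets, so there must be $2^{\Omega(K)}$ gates. ∎

The full proof occupies Sections B.2 to B.4. Proposition 4.2(2) shows that the first bound is tight up to the constant in the exponent. Spelling the moves out in binary gives horizon $O(\log K)$. On these games the discretized PuB-AMG therefore has size $2^{O(K\log\log K)}$, against an optimum of $2^{\Theta(K)}$.

### 5.2 Simultaneous Moves

A single simultaneous move is much cheaper to remove, but it still cannot be removed at polynomial cost.

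**Theorem 5.2.** *For every fixed $0<\varepsilon<1/2$, the smallest $\varepsilon$-abstraction of the $M\times M$ matrix game has size $M^{\Theta(\log M)}$. The lower bound also holds for monotone real circuits, and for rewards restricted to $\{0,1\}$.*

The proof is in Section B.4.

### 5.3 Reward-Guided Search

A search algorithm builds only part of an AMG, and it may use the rewards to decide which part. We therefore also consider AMGs that satisfy conditions 1 and 2 of Definition 4.1 but may be infinite. We assume that their states have finite values.

A *lower certificate* for $u$ lists the initial state and expands some of its listed states. It keeps one action at each expanded state of player 0 and all actions at each expanded state of player 1. It lists every successor of a kept action. An unexpanded state receives its value at $u\equiv0$, which is a valid lower bound by monotonicity. Backward induction then proves a lower bound on $\operatorname{val}_{\mathcal M}(u)$. An *upper certificate* exchanges the players and uses $u\equiv1$. The size of a certificate counts its states, actions and transitions.

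Alpha-beta search with transposition tables produces such certificates, under any move-ordering heuristic.

**Corollary 5.3.** *Let $G$ be the signaling game of Theorem 5.1, and let $\mathcal M$ be such an AMG in which every play lasts at most $H$ steps. Suppose that every $u\in\{0,1\}^Z$ has lower and upper certificates of size at most $S$ that prove bounds within $\varepsilon_0$ of $\operatorname{val}_G(u)$. Then $S\ge2^{\Omega(K/H)}$.*

The proof is in Section B.5.

## 6 Discussion

**Compact States.** If states and actions can be named with $\beta$ bits, then the size is $2^{O(\beta)}$. Theorem 5.1 therefore forces $\beta=\Omega(K)$. For example, there is no accurate abstraction of the hard games whose states and actions each consist of $o(K/\log K)$ sampled histories.

**On the Role of the Assumptions.** Conditions like 1 and 2 of Definition 4.1 are unavoidable. Without condition 1, the construction could solve the game and return a single state. If negative weights were allowed in condition 2, then on binary rewards an AMG of polynomial size could simulate a Boolean circuit for linear programming. Its states would act as AND and OR gates, and rewards $1-u_z$ would supply negated inputs.

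**What Remains Possible.** The theorems concern the worst case over rewards, and we have not optimized their constants, which are very large. They do not exclude a representation learned for one reward function. Nor do they exclude algorithms that leave monotone backups behind. DeepStack (Moravčík et al., 2017) and ReBeL (Brown et al., 2020) do so by running regret minimization inside the search. Our results show that monotone backups alone cannot efficiently replace that step.

## 7 Related Work

**Public Belief States in Two-Player Zero-Sum Games.** Belief-based formulations and solvers appear in Wiggers et al. (2016), Brown et al. (2020), Horák et al. (2020) and Sokota et al. (2023). Our upper bounds use their dynamic program, the concavification and duality of Aumann and Maschler (1995) and De Meyer (1996), and the sampling argument of Althöfer (1994) and Lipton and Young (1994). Zhang and Sandholm (2021) and Sokota et al. (2024) avoid public beliefs by giving up the reduction to perfect information.

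**Complexity of Imperfect Information.** Reif (1984) and Feige and Kilian (1997) show that private information raises the complexity of succinctly described games. Such results obstruct efficient reductions only under complexity assumptions, and they use long games. We know of no earlier unconditional bound on the size of reductions to perfect information.

**Lower Bounds for Monotone Computation.** Monotone lower bounds for problems solvable by linear programming go back to the work of Razborov (1985) on matching; see also Oliveira and Pudlák (2017). For $n$-vertex perfect matching, Cavalar et al. (2025) proved $2^{n^{1/3-o(1)}}$ and Rao (2026) proved $2^{\Omega(\sqrt n)}$. Matching can be encoded in a signaling game with $O(n)$ types. Those bounds are thus a natural route to a weaker form of Theorem 5.1, with at most $\sqrt K$ in the exponent.

Fleming et al. (2017) and Hrubeš and Pudlák (2017) obtain exponential bounds for real circuits from random constraint satisfaction problems, and our menus are instances of a similar kind. Jukna and Seiwert (2020) and Hertrich and Stargalla (2026) bound dynamic programs that optimize in only one direction. Our setting requires a linear exponent, a constant gap in value, and both maxima and minima.

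**Lifting Techniques.** Our proof borrows several ideas.

- Thick sets and their potential function are due to Raz and McKenzie (1999).
- Their use with hitting distributions is due to Chattopadhyay et al. (2019).
- Splitting real values at a median follows Bonet et al. (2000).
- Discarding exceptional inputs at each gate follows Garg et al. (2018).
- The online matching argument follows Feldman et al. (1988).

Lifting theorems for circuits (Garg et al., 2018; de Rezende and Vinyals, 2025) use index gadgets of polynomial size, which lose a power in the exponent. We instead make thickness work for circuits, with gadgets of logarithmic length. The new ingredients are the chain count in Section B.3 and a hitting family that is much smaller than the reciprocal of the density it hits.

## 8 Conclusion and Future Work

Removing imperfect information from a 2p0s game costs a size exponential in the number of hidden histories, and public beliefs come close to the best possible exponent.

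Three questions remain. The first is whether the factor $\log T$ in the exponent of Proposition 4.2(1) is necessary. The second is whether Corollary 5.3 holds without its dependence on $H$. The third is whether the lower bound extends to AMGs with cycles and arbitrarily slow termination.

## A Definitions

**Parameters.** Fix the constants
$$t=2^{18},\qquad q=64t,\qquad \lambda=32t,\qquad D=\lambda q.$$
Let $\ell\ge50$ be even, and let $n$ be an integer with $12000D\le n\le2^\ell$. Put
$$k=\Big\lfloor\frac{n}{12000D}\Big\rfloor,\qquad Q=(4tq)^\ell=2^{44\ell},\qquad \tau=Q^{-10}.$$

**The Graph.** Let $E$ be a set of size $Dn$. Let $V$ be the disjoint union of four sets $V_1,\dots,V_4$, each of size $n$. We fix $D$-to-one maps $f_i:E\to V_i$ and write $\Gamma(e)=\{f_1(e),\dots,f_4(e)\}$ and $\Gamma(U)=\bigcup_{e\in U}\Gamma(e)$. By Lemma B.1, the maps can be chosen so that
$$|\Gamma(U)|\ge2|U|\quad\text{whenever } U\subseteq E \text{ and } |U|\le20k.\tag{1}$$

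**Words and Stencils.** Let $J=[\ell]\times[t]$ be a grid of *cells* with $\ell$ rows. A *word* is an element of $B=[q]^J$. Two words are *close* if they agree in at least $\ell/2$ cells.

A *stencil* chooses one cell in each row and one symbol of $[q]$ for each chosen cell. There are $(tq)^\ell$ stencils. A word *fits* a stencil if it has the prescribed symbol in at least $3\ell/4$ of the chosen cells. Two words that fit the same stencil are close.

**Menus.** A *menu* is a subset of $E\times B$, which we identify with its indicator vector. For $x\in B^E$ and $y\in B^V$, define
$$F_x=\{(e,x_e):e\in E\},\qquad F^y=\{(e,a): a\text{ is close to }y_v\text{ for some }v\in\Gamma(e)\}.$$

**Patterns.** An *atom* is either a singleton $(v)$ with $v\in V$, or a triple $(e,v,c)$ with $v\in\Gamma(e)$ and $c$ a stencil. The number of atoms is at most $8Dn(tq)^\ell\le Q$. Also $|E|,|V|\le Q$.

A *pattern* $\rho$ is a set of atoms in which no element of $E\cup V$ occurs twice. Elements that do not occur in $\rho$ are *free*. We say that $x\in B^E$ *obeys* $\rho$ if $x_e$ fits $c$ for every $(e,v,c)\in\rho$. Likewise, $y\in B^V$ obeys $\rho$ if $y_v$ fits $c$ for every such triple.

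Let $\Gamma_\rho(U)$ be the set of free elements of $\Gamma(U)$. The pattern $\rho$ is *safe* if $|\Gamma_\rho(U)|\ge|U|$ for every set $U$ of at most $20k$ free elements of $E$.

**Thick Sets.** Let $P\subseteq B^I$ for an index set $I$. Its density is $\mu(P)=|P|/|B|^{|I|}$. We write $P_{-i}$ for its projection to $B^{I\setminus\{i\}}$, so that $\mu(P_{-i})\ge\mu(P)$.

An *$i$-line* of $P$ is a maximal nonempty subset whose members agree outside coordinate $i$. The set $P$ is *thick* if it is nonempty and all of its lines, in all directions, have at least $\tau|B|$ members. Note that $\tau|B|>1$.

To *peel* $P$, repeatedly delete a line of the current set that has fewer than $\tau|B|$ members, using any fixed rule to choose among such lines. A point deleted in an $i$-line receives the *label* $i$. What remains is the *core* of $P$, which is thick or empty. A deleted line is removed entirely, which gives two facts.

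- **(P1)** Fewer than $\tau|B|$ points with label $i$ share any given values outside coordinate $i$.
- **(P2)** The deleted points have density at most $\tau\sum_{i\in I}\mu(P_{-i})$.

**Heavy Sets.** For $X\subseteq B^E$, let $X^\rho$ be the set of restrictions to the free coordinates of those $x\in X$ that obey $\rho$. The set $X$ is *$\rho$-heavy* if $X^\rho$ contains a thick set of density at least $Q^{-3k}$. The same definitions apply to $Y\subseteq B^V$.

## B Theory

### B.1 Upper Bounds

An *$\eta$-net* of a set of probability vectors is a subset within $\ell_1$ distance $\eta$ of every member. In dimension $d$ and for $\eta\le1$, a maximal $\eta$-separated subset is an $\eta$-net, and it has at most $(3/\eta)^d$ points by comparing volumes.

*Proof of Proposition 4.2.* **Part 1.** Let $p$ be a distribution over the histories at one time step. Let $W(p)$ be the value of the game in which chance draws a history from $p$, each player learns their own information state, and play continues. Rewards lie in $[0,1]$, so
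$$|W(p)-W(p')|\le\tfrac12\|p-p'\|_1.$$
Both players know the public history $o$, so $W(p)=\sum_op(o)\,W(p(\cdot\mid o))$.

Let $b$ be supported on one public history. If player 0 moves there, then $W(b)=\max_\delta W(b\delta)$, where $\delta$ ranges over decision rules and $b\delta$ is the induced distribution over next histories. To see this, split the outer maximum in the max-min into the current rule and the rest of the strategy. If player 1 moves, the minimax theorem gives the same identity with a minimum. If chance moves, there is only one possible next distribution.

Put $\eta=\varepsilon/T$. The states of the abstraction are pairs consisting of a public history and a belief $b$ from an $\eta$-net over its histories. The actions at a player's state form an $\eta$-net of $\{b\delta\}_\delta$, a set of dimension at most $AK$. A chance state has one action. Each action draws the next public history and rounds the posterior to its net. At a terminal public history, the reward is $\langle b,u\rangle$ and the game ends.

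Each step adds an error of at most $\eta/2$ for the net of actions and $\eta/2$ for the rounding. The total error is at most $\varepsilon$. There are at most $N(3/\eta)^K$ states, $(3/\eta)^{AK}$ actions per state and $N$ transitions per action.

**Part 2.** Let $u_{m,r}\in[0,1]^K$ list the rewards of the types for message $m$ and reply $r$, and let $\pi$ be the prior. For $w\in[0,1]^K$ define
$$C(w)=\max_m\ \max_{p\in\Delta([K])}\ \min_r\ \langle p,u_{m,r}-w\rangle.$$
We claim that $\operatorname{val}_G(u)=\min_w\big(\langle\pi,w\rangle+C(w)\big)$.

By the minimax theorem, every message has a mixed reply that holds each type $\omega$ to at most $w_\omega+C(w)$. Hence $\operatorname{val}_G(u)\le\langle\pi,w\rangle+C(w)$. Conversely, let $w_\omega$ be the best payoff of type $\omega$ against an optimal strategy of player 1. Then $\langle\pi,w\rangle=\operatorname{val}_G(u)$ and $C(w)\le0$. This proves the claim.

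In the abstraction, player 1 chooses $w$ from the grid of spacing $1/\lceil1/\varepsilon\rceil$. Player 0 then chooses $m$ and a point $p$ of an $\varepsilon$-net, and player 1 chooses $r$. The reward is $\langle\pi,w\rangle+\langle p,u_{m,r}-w\rangle$. Rounding $w$ upward raises the objective by at most $\varepsilon$, and restricting $p$ lowers it by at most $\varepsilon$. The grid and the net each have at most $(3/\varepsilon)^K$ points.

**Part 3.** Player 0 announces a list of $R=\lfloor\ln M/(2\varepsilon^2)\rfloor+1$ rows. Player 1 chooses a column, and the reward is the average over the list. The value is at most $\operatorname{val}_G(u)$. Now sample the list from an optimal mixed strategy. By Hoeffding's inequality, each column's average is below $\operatorname{val}_G(u)-\varepsilon$ with probability less than $1/M$. So some list guarantees $\operatorname{val}_G(u)-\varepsilon$. ∎

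### B.2 Expansion, Safe Patterns and Stencils

**Lemma B.1.** *There are maps $f_1,\dots,f_4$ satisfying (1).*

*Proof.* Choose the four $D$-to-one maps independently and uniformly. Fix $U$ of size $s\le20k\le n/(600D)$, and expose its $4s$ images one at a time. Given the earlier images, each one repeats a vertex with probability at most $sD/(Dn-s)\le2s/n$. If $|\Gamma(U)|<2s$, there are at least $2s$ repeats. This has probability at most $2^{4s}(2s/n)^{2s}$.

Write $\mathrm e$ for Euler's number. A union bound over sets of size $s$ gives
$$\Big(\frac{\mathrm eDn}{s}\Big)^s\,16^s\Big(\frac{2s}{n}\Big)^{2s}=\Big(\frac{64\,\mathrm eDs}{n}\Big)^s\le3^{-s}.$$
These bounds sum to less than one. ∎

**Lemma B.2.** *The empty pattern is safe, and subsets of safe patterns are safe. Let $\sigma$ be safe with $|\sigma|<10k$, and let $i\in E\cup V$ be free. Then at least one of the following holds:*

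- *$i\in V$ and $\sigma\cup\{(i)\}$ is safe;*
- *there are free $e$ and $v\in\Gamma(e)$ with $i\in\{e,v\}$ such that $\sigma\cup\{(e,v,c)\}$ is safe for every stencil $c$.*

*Proof.* The empty pattern is safe by (1). Removing an atom $(v)$ only enlarges the sets of free neighbors. Removing $(e,v,c)$ frees both $e$ and $v$. A set $U\ni e$ then has the former free neighbors of $U\setminus\{e\}$ together with $v$, which is enough. So subsets of safe patterns are safe.

Call a set $U$ of at most $20k$ free elements of $E$ *tight* if $|\Gamma_\sigma(U)|=|U|$. By (1), a tight set satisfies $|U|\ge2|U|-|\sigma|$, and so $|U|<10k$. For tight $U$ and $U'$, safety gives
$$\begin{aligned}|U\cup U'|+|U\cap U'|&\le|\Gamma_\sigma(U\cup U')|+|\Gamma_\sigma(U\cap U')|\\&\le|\Gamma_\sigma(U)\cup\Gamma_\sigma(U')|+|\Gamma_\sigma(U)\cap\Gamma_\sigma(U')|\\&=|U|+|U'|.\end{aligned}$$
Equality must hold throughout. Hence $U\cup U'$ and $U\cap U'$ are tight, and $\Gamma_\sigma(U\cap U')=\Gamma_\sigma(U)\cap\Gamma_\sigma(U')$.

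Adding an atom that contains $v$ can violate safety only at a tight set $U$ with $v\in\Gamma_\sigma(U)$. If the atom also contains $e$, then $U$ must avoid $e$.

Suppose $i=e\in E$. The union $U$ of all tight sets avoiding $e$ is tight. Safety applied to $U\cup\{e\}$ gives a free $v\in\Gamma(e)\setminus\Gamma_\sigma(U)$. This $v$ works.

Suppose $i=v\in V$. If no tight set has $v$ as a neighbor, add $(v)$. Otherwise, the intersection of all tight sets having $v$ as a neighbor still has $v$ as a neighbor. Choose $e$ in this intersection with $v\in\Gamma(e)$. Every such tight set contains $e$, so this $e$ works. ∎

The next lemma uses two standard inequalities, stated with natural logarithms.

- *Shearer's inequality* (Chung et al., 1986). Let $w$ be a finite random vector. If an independent random set $p$ of coordinates contains each coordinate with probability $1/t$, then $\mathbb E_p\,\mathcal H(w_p)\ge\mathcal H(w)/t$, where $\mathcal H$ is entropy.
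- *Marton's inequality* (Marton, 1986). Every distribution $\nu$ on $[q]^\ell$ has a coupling with the uniform distribution whose expected Hamming distance is at most $\sqrt{\ell\,\mathrm{KL}(\nu\,\|\,\mathrm{unif})/2}$.

**Lemma B.3.** *Let $W\subseteq B$ have density at least $\tau$. With probability at least $7/8$, some word of $W$ fits a uniformly random stencil.*

*Proof.* Let $w$ be uniform on $W$. Then
$$\mathcal H(w)\ge\ell t\ln q-\ln(1/\tau)\ge\ell t\ln q-512\ell.$$
Let $p$ be the set of cells chosen by the stencil, and let $\nu_p$ be the law of $w_p$. Shearer's inequality gives
$$\mathbb E_p\,\mathrm{KL}(\nu_p\,\|\,\mathrm{unif})\le\frac{512\ell}{t}=\frac{\ell}{512}.$$
The stencil's symbols are uniform on $[q]^\ell$. By Marton's and Jensen's inequalities, their expected Hamming distance from the support of $\nu_p$ is at most $\sqrt{\ell^2/1024}=\ell/32$. By Markov's inequality, this distance exceeds $\ell/4$ with probability at most $1/8$. ∎

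### B.3 A Lower Bound for Menus

Consider a monotone real circuit whose input variables are the entries of a menu. For a gate $g$, write $g(x)$ for its value on $F_x$ and $g(y)$ for its value on $F^y$. Say that $g$ *separates* $(X,Y)$ if $g(x)>g(y)$ for all $x\in X$ and $y\in Y$.

**Theorem B.4.** *Let $\mathcal X\subseteq B^E$ have density at least $1/2$. A monotone real circuit whose output separates $(\mathcal X,B^V)$ has more than $Q^{2k}/8=2^{\Omega(n\ell)}$ gates.*

We first describe two operations on pairs of thick sets and then use them in an induction over gates.

#### Configurations

A *configuration* is a triple $(\sigma,X,Y)$, with $X\subseteq B^E$ and $Y\subseteq B^V$, such that:

- $\sigma$ is safe, and every member of $X$ and $Y$ obeys it;
- distinct members of $X$ have distinct restrictions to the free coordinates, and likewise for $Y$;
- $X^\sigma$ and $Y^\sigma$ are thick.

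We identify $X$ with $X^\sigma$ and $Y$ with $Y^\sigma$ when speaking of lines and cores. The *potential* of the configuration is
$$\Phi=\log_Q\frac1{\mu(X^\sigma)}+\log_Q\frac1{\mu(Y^\sigma)}\ \ge0.$$
A free coordinate $i$ is *thin* if $\mu(P_{-i})\ge Q^3\mu(P)$, where $P=X^\sigma$ for $i\in E$ and $P=Y^\sigma$ for $i\in V$.

**Lemma B.5 (Touch).** *Let $(\sigma,X,Y)$ be a configuration with $|\sigma|<10k$, and let $i$ be free. There is a configuration $(\sigma',X',Y')$ with $X'\subseteq X$ and $Y'\subseteq Y$, where $\sigma'$ adds to $\sigma$ one atom containing $i$. The potential rises by at most $1$. If $i$ is thin, it falls by at least $2$.*

*Proof.* Apply Lemma B.2, and first suppose that it supplies a pair $(e,v)$.

In each $e$-line of $X$, the values at coordinate $e$ form a set of density at least $\tau$. By Lemma B.3 and Markov's inequality, a random stencil $c$ fits none of these values for more than half of the $e$-lines with probability at most $1/4$. The same holds for the $v$-lines of $Y$. Fix a stencil $c$ for which neither event occurs, and add $(e,v,c)$.

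From each $e$-line that has a member with $x_e$ fitting $c$, keep one such member. These members form $X'$. Define $Y'$ in the same way. With $P=X^\sigma$, we have
$$(X')^{\sigma'}=\{p_{-e}:p\in P,\ p_e\text{ fits }c\}.$$
This set is thick. Indeed, if $p_e$ fits $c$, then the line of $P$ through $p$ in any other direction has the same $e$-coordinate throughout, so it projects injectively into the set. The density of the set is at least $\mu(P_{-e})/2$. The same conclusions hold for $Y'$.

If Lemma B.2 supplies an atom $(v)$, leave $X$ unchanged and keep one member of each $v$-line of $Y$. The new restricted set is $(Y^\sigma)_{-v}$, which is thick for the same reason.

In both cases each density is multiplied by at least $1/2$. If $i$ is thin, the density on its side is multiplied by at least $Q^3/2$. The bounds follow because $2\log_Q2\le1$. ∎

**Lemma B.6 (Shrink).** *Let $(\sigma,X,Y)$ be a configuration with no thin coordinate. Let $X_1\subseteq X$ and $Y_1\subseteq Y$ each contain at least a $1/Q$ fraction of the respective set. There is a configuration $(\sigma,X',Y')$ with $X'\subseteq X_1$ and $Y'\subseteq Y_1$. The potential rises by at most $3$.*

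*Proof.* Peel $X_1^\sigma$. There are at most $Q$ directions and none is thin. By (P2), the deleted points have density at most
$$\tau\cdot Q\cdot Q^3\mu(X^\sigma)\le Q^{-5}\mu(X_1^\sigma).$$
So the core keeps at least half of $X_1$. Do the same for $Y_1$. The potential rises by at most $2\log_Q(2Q)\le3$. ∎

#### Proof of Theorem B.4

Order the gates so that each comes after its inputs. For each gate $g$ in turn, we prove a claim and then declare some points of $B^E$ and $B^V$ *exceptional for $g$*. Let $X_g\subseteq B^E$ and $Y_g\subseteq B^V$ consist of the points that are not exceptional for any gate before $g$.

> **Claim($g$).** If $\rho$ is safe and $|\rho|<k$, then $g$ does not separate any pair of $\rho$-heavy sets $X\subseteq X_g$ and $Y\subseteq Y_g$.

**Step 1: Exceptional points.** Suppose Claim($g$) holds, and let $\rho$ be safe with $|\rho|<k$. Let $\theta_{g,\rho}$ be the largest number $\theta$ such that $\{x\in X_g:g(x)\ge\theta\}$ is $\rho$-heavy, or $-\infty$ if there is none. Put
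$$X_{g,\rho}=\{x\in X_g:g(x)>\theta_{g,\rho}\},\qquad Y_{g,\rho}=\{y\in Y_g:g(y)<\theta_{g,\rho}\}.$$
The first set is not $\rho$-heavy, by maximality. The second is not $\rho$-heavy, by Claim($g$).

Peel $(X_{g,\rho})^\rho$ and $(Y_{g,\rho})^\rho$. Both cores have density less than $Q^{-3k}$. Take a member of $X_{g,\rho}$ or $Y_{g,\rho}$ that obeys $\rho$. Its restriction either lies in the core or carries a label, which is a coordinate free in $\rho$. We call this label the *$(g,\rho)$-label* of the member.

A *chain* is a sequence of safe patterns $\emptyset=\rho_0\subset\rho_1\subset\dots\subset\rho_k$ in which each step adds one atom. A point $x\in B^E$ is exceptional for $g$ if either of the following holds.

- **(a)** For some safe $\rho$ with $|\rho|<k$, the restriction of $x$ lies in the core of $(X_{g,\rho})^\rho$.
- **(b)** For some chain, there are at least $k/2$ indices $s<k$ at which $x$ has a $(g,\rho_s)$-label and this label occurs in the atom $\rho_{s+1}\setminus\rho_s$.

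Exceptional points of $B^V$ are defined in the same way.

**Step 2: Few points are exceptional.** There are at most $Q^k$ patterns of size less than $k$. So the points satisfying (a) have density at most $Q^{-2k}$.

For (b), fix a chain and a set $R$ of at least $k/2$ indices. For $s\in R$, let $e_s$ be the element of $E$ in the atom added at step $s$. If there is none, no $x$ satisfies (b) with this choice. Let $I_s\subseteq E$ be the set of coordinates free in $\rho_s$. Let $\mathcal E_s$ be the event that the restriction of a uniform $x$ to $I_s$ is a point labeled $e_s$ in the peeling of $(X_{g,\rho_s})^{\rho_s}$.

By (P1), $\mathcal E_s$ has probability at most $\tau$ conditional on the coordinates in $I_s\setminus\{e_s\}$. Those coordinates determine every later event $\mathcal E_{s'}$, because $I_{s'}\subseteq I_s\setminus\{e_s\}$ for $s'>s$. Hence
$$\Pr\Big[\bigcap_{s\in R}\mathcal E_s\Big]\le\tau^{|R|}\le Q^{-5k}.$$
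There are at most $Q^k$ chains and $2^k$ sets $R$, so the points satisfying (b) have density at most $2^kQ^{-4k}$. The same count applies to $B^V$. On each side, therefore,
$$\text{the points exceptional for }g\text{ have density at most }2Q^{-2k}.\tag{2}$$

**Step 3: The claim for input gates.** A constant separates no pair of nonempty sets. Suppose the variable $(e,a)$ separates $\rho$-heavy sets $X$ and $Y$. Then $x_e=a$ for every $x\in X$, and $(e,a)\notin F^y$ for every $y\in Y$.

If $e$ is free in $\rho$, all $e$-lines of $X^\rho$ are single points, so $X$ is not $\rho$-heavy. Otherwise $\rho$ contains an atom $(e,v,c)$. Choose $x\in X$ and $y\in Y$ that obey $\rho$. Both $a=x_e$ and $y_v$ fit $c$, so they are close. This gives $(e,a)\in F^y$, a contradiction.

**Step 4: The claim for internal gates.** Let $g$ be a nondecreasing function of earlier gates $h_1$ and $h_2$, and suppose Claim($g$) fails at $\rho$. Choose one representative for each point of the two thick sets that witness heaviness. This gives a configuration $(\sigma,X,Y)$ with $\sigma=\rho$, $X\subseteq X_g$, $Y\subseteq Y_g$ and $\Phi\le6k$, such that $g$ separates $(X,Y)$.

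We modify the configuration by Touch and Shrink, so $\sigma$ only grows while $X$ and $Y$ only lose members. To *prepare* means to Touch thin coordinates until none remains. We check below that $|\sigma|<10k$ throughout.

*Moving to an input of $g$.* Prepare, and let $\theta$ be a median of $h_1$ on $X$. There are two cases.

- If at least half of $Y$ has $h_1(y)<\theta$, take $X_1=\{x\in X:h_1(x)\ge\theta\}$ and $Y_1=\{y\in Y:h_1(y)<\theta\}$. Then $h_1$ separates $(X_1,Y_1)$.
- Otherwise take $X_1=\{x\in X:h_1(x)\le\theta\}$ and $Y_1=\{y\in Y:h_1(y)\ge\theta\}$. Every pair has $h_1(x)\le h_1(y)$ and $g(x)>g(y)$. By monotonicity, $h_2$ separates $(X_1,Y_1)$.

In both cases $X_1$ and $Y_1$ contain at least half of $X$ and $Y$. Shrink to them. From now on, a fixed gate $h\in\{h_1,h_2\}$ separates $(X,Y)$. Since $h$ precedes $g$, we have $X\subseteq X_h$ and $Y\subseteq Y_h$, and no member of $X$ or $Y$ is exceptional for $h$.

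*Building a chain.* Start from $\rho_0=\emptyset$. For $s=0,\dots,k-1$, given $\rho_s\subseteq\sigma$, do the following. Note that $\rho_s$ is safe by Lemma B.2.

1. Prepare.
2. Since $h$ separates $(X,Y)$, either all of $X$ has $h(x)>\theta_{h,\rho_s}$ or all of $Y$ has $h(y)<\theta_{h,\rho_s}$. Call a side for which this holds *active*, choosing one if both qualify.
3. Every member of the active side lies in $X_{h,\rho_s}$ or $Y_{h,\rho_s}$, respectively, and obeys $\rho_s$. It does not satisfy (a), so it has an $(h,\rho_s)$-label. Let $i$ be the most frequent label. At least a $1/Q$ fraction of the active side has label $i$. Shrink to that subset and the whole of the other side.
4. If $i$ is free in $\sigma$, Touch it. Let $\rho_{s+1}$ be $\rho_s$ together with the atom of $\sigma$ that contains $i$. This atom is not in $\rho_s$, because $i$ is free in $\rho_s$.

*The size of $\sigma$.* The procedure uses $k+1$ Shrinks and at most $k$ Touches outside of preparation. Together these raise $\Phi$ by at most $4k+3$. Every Touch during preparation lowers $\Phi$ by at least $2$, and $\Phi$ is never negative. So at any time the number of such Touches so far is at most $(6k+4k+3)/2<7k$. The pattern starts with fewer than $k$ atoms, and therefore $|\sigma|<9k$ throughout. Every use of Lemma B.5 is thus valid.

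*The contradiction.* At the end, $X$ and $Y$ are nonempty. One side was active at least $k/2$ times. Each remaining member of that side survived all the Shrinks, so it satisfies (b) for $h$ and the chain $\rho_0,\dots,\rho_k$. But no member is exceptional for $h$. This proves Claim($g$).

**Step 5: The output gate.** Suppose the circuit has at most $Q^{2k}/8$ gates, and let $g$ be its output. By (2), both $X_g$ and $Y_g$ have density at least $3/4$. So $\mathcal X\cap X_g$ has density at least $1/4$.

By (P2), peeling deletes density at most $\tau Q\le1/8$ from each of $\mathcal X\cap X_g$ and $Y_g$. Both sets are therefore $\emptyset$-heavy. The gate $g$ separates them, which contradicts Claim($g$). ∎

### B.4 From Menus to Games

**The Signaling Game.** The types are the triples $(v,j,b)\in V\times J\times[q]$, so there are $K_0=4n\ell tq$ of them. The messages are the pairs $(e,a)\in E\times B$. A reply is a pair $(i,I)$ with $i\in[4]$, $I\subseteq J$ and $|I|=\ell/2$. Given a menu $F$, the reward $u_F$ is $1$ if
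$$(e,a)\in F,\qquad v=f_i(e),\qquad j\in I,\qquad a(j)=b,$$
and it is $0$ otherwise. Every entry of $u_F$ is either an entry of $F$ or the constant $0$.

**Lemma B.7.** *For every $y$, the value under $F^y$ is at most $1/(64t)$. For at least half of all $x$, the value under $F_x$ is at least $1/(32t)$.*

*Proof.* For each $(e,a)\in F^y$, player 1 chooses $i$ and $I$ such that $a$ and $y_{f_i(e)}$ agree on $I$. Player 0 can then win only with a type $(v,j,b)$ for which $b=y_v(j)$. Such types have probability $1/q=1/(64t)$.

Given $x$, define the *load* of the type $(v,j,b)$ as the number of $e$ with $v\in\Gamma(e)$ and $x_e(j)=b$. Call a triple $(e,i,j)$ *overloaded* if the type $(f_i(e),j,x_e(j))$ has load greater than $2\lambda$.

For uniform $x$, this load is distributed as $1+\mathrm{Bin}(D-1,1/q)$. The binomial has mean and variance at most $\lambda$. By Chebyshev's inequality, a triple is overloaded with probability at most $1/\lambda$. The expected number of overloaded triples is thus at most $4|E|\ell t/\lambda=|E|\ell/8$. By Markov's inequality, at least half of all $x$ have at most $|E|\ell/4$ overloaded triples. Fix such an $x$.

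Let each type of load at most $2\lambda$ send each message $(e,x_e)$ counted in its load with probability $1/(2\lambda)$. Assign the remaining probability arbitrarily. Suppose player 1 answers $(e,x_e)$ with $(i,I)$. Every $j\in I$ for which $(e,i,j)$ is not overloaded then contributes at least $1/(2\lambda K_0)$ to the expected reward. Summing over $e$, player 0 obtains at least
$$\frac{|E|\ell/2-|E|\ell/4}{2\lambda K_0}=\frac{\lambda qn\ell}{32\lambda n\ell tq}=\frac1{32t}.\qquad∎$$

*Proof of Theorem 5.1.* Given a large $K$, let $\ell$ be the least even integer with $2^\ell\ge K$, and let $n=\lfloor K/(4\ell tq)\rfloor$. These parameters meet the conditions of Section A. They give $K_0\le K$ and $n\ell=\Omega(K)$. The numbers of messages and replies are $2^{O(\ell)}=K^{O(1)}$.

Put $\varepsilon_0=1/(256t)$. Take a monotone real circuit that approximates the value within $\varepsilon_0$ on binary rewards, and feed it $u_F$. By Lemma B.7, its output separates $(\mathcal X,B^V)$ for a set $\mathcal X$ of density at least $1/2$. By Theorem B.4, it has $2^{\Omega(K)}$ gates. Lemma 4.3 transfers this bound to abstractions, since $N=K^{O(1)}$.

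Now fix $\varepsilon<1/2$. Play $r$ rounds of the signaling game, drawing a fresh type in each round and revealing it when the round ends. The width is still $K_0$, and the size is $K^{O(r)}$. Given $F$, let the terminal reward be $1$ if the rewards $u_F$ of the rounds sum to at least $3r/(128t)$, and $0$ otherwise. Each terminal reward can be computed from $F$ by $O(r)$ monotone gates.

The strategies of Lemma B.7 give their guarantees in each round, conditional on any past. Let $\zeta=\exp(-2r/(128t)^2)$. By the Azuma–Hoeffding inequality, the value is at least $1-\zeta$ under $F_x$ for $x\in\mathcal X$, and at most $\zeta$ under every $F^y$. Choose the constant $r$ so that $\zeta<1/2-\varepsilon$. An $\varepsilon$-approximation of the value then separates $(\mathcal X,B^V)$, and Theorem B.4 applies as before. All overheads are polynomial in $K$, so they do not affect the bound for large $K$. ∎

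*Proof of Theorem 5.2.* The upper bound is Proposition 4.2(3). For the lower bound, take $n=\ell$ large and even.

Consider the matrix with rows $(e,a)\in E\times B$ and columns $(j,b)\in J\times[q]^V$. Given $F$, an entry is $1$ if $(e,a)\in F$ and $a(j)\ne b_v$ for all $v\in\Gamma(e)$. It is $0$ otherwise. Both dimensions are $2^{O(\ell)}$.

Under $F^y$, let player 1 draw $j$ uniformly and set $b_v=y_v(j)$ for all $v$. A row outside $F^y$ earns $0$. A row in $F^y$ earns $0$ with probability at least $(\ell/2)/(\ell t)$. So the value is at most $1-1/(2t)$.

Under $F_x$, let player 0 draw $e$ uniformly and play $(e,x_e)$. Fix a column, and let $x$ be uniform. The number of $e$ for which this row earns $0$ is a sum of $Dn$ independent indicators, each of mean at most $4/q=1/(16t)$. By the Chernoff bound, it reaches $Dn/(4t)=512tn$ with probability at most $(\mathrm e/4)^{512tn}$. There are $ntq^{4n}$ columns, and $ntq^{4n}(\mathrm e/4)^{512tn}<1/2$. So the value is at least $1-1/(4t)$ for at least half of all $x$.

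To widen the gap, let rows and columns be $r$-tuples. Let the reward be $1$ if the average of the $r$ corresponding entries is at least $1-3/(8t)$, and $0$ otherwise. Suppose a player uses the strategy above independently in each coordinate. Against any pure reply, the $r$ outcomes are then independent. By Hoeffding's inequality, for a large enough constant $r$, the two values are above $1/2+\varepsilon$ and below $1/2-\varepsilon$, respectively.

The new dimensions are $2^{O(r\ell)}$, and each entry is computed from $F$ by $O(r)$ monotone gates. Given a large $M$, choose an even $\ell=\Theta(\log M)$ for which both dimensions are at most $M$. Duplicate rows and columns to reach size $M\times M$. Theorem B.4 gives the lower bound $2^{\Omega(\ell^2)}=M^{\Omega(\log M)}$ for circuits, and Lemma 4.3 transfers it to abstractions. ∎

### B.5 Reward-Guided Search

*Proof of Corollary 5.3.* Write $\operatorname{val}_s(u)$ for the value of state $s$ in $\mathcal M$. Call a state *wide* if it has more than $S$ actions and transitions in total. Form $\mathcal M'$ by ending the game at every wide state $s$, with the constant reward $\operatorname{val}_s(\mathbf 1)$ if $s$ belongs to player 0 and $\operatorname{val}_s(\mathbf 0)$ if it belongs to player 1. Write $\operatorname{val}'_s$ for the new values. Monotonicity and backward induction give
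$$\operatorname{val}_s(\mathbf 0)\le\operatorname{val}'_s(u)\le\operatorname{val}_s(\mathbf 1)\quad\text{for all }s\text{ and }u.$$

Take a lower certificate for $u$ of size at most $S$, and let $L(s)$ be the bound that it proves at $s$. We show by backward induction that $L(s)\le\operatorname{val}'_s(u)$.

- If $s$ is unexpanded, then $L(s)=\operatorname{val}_s(\mathbf 0)\le\operatorname{val}'_s(u)$. This covers every listed wide state of player 1, since the certificate is too small to expand one.
- If $s$ is a wide state of player 0, then $L(s)\le\operatorname{val}_s(u)\le\operatorname{val}_s(\mathbf 1)=\operatorname{val}'_s(u)$.
- At any other expanded state, the inequality follows from the inequalities at its successors.

The argument for upper certificates is symmetric. So $\mathcal M'$ approximates $\operatorname{val}_G$ within $\varepsilon_0$ on all binary rewards, and it satisfies conditions 1 and 2 of Definition 4.1. Its reachable part has size at most $S^{O(H)}$. Theorem 5.1 now gives $S^{O(H)}\ge2^{cK}$. ∎
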